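\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calT}{\mathcal{T}}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Limitations of Self-Assembly\\ at Temperature One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Doty, Patitz and Summers that every set which weakly self-assembles in a directed, pumpable, temperature 1 tile assembly system is a finite union of semi-doubly periodic sets. Instead of classifying terminal assemblies, we show that a region violating the conclusion contains an arithmetic progression of disjoint copies of another such region. In the plane this cannot happen three times over. Pumpability is used once, to supply a single periodic path. Finally, we remove that use with half a page of further argument, which gives a self-contained proof for all directed temperature 1 systems.
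\end{abstract}

\section{Introduction}

In algorithmic self-assembly, one designs a few kinds of parts so that, left to stick to one another, they build a prescribed structure. The usual mathematical setting is Winfree's abstract Tile Assembly Model \cite{Winf98}. Square tiles attach one at a time to a finite seed, and a tile may attach when the glues it shares with its neighbors have total strength at least the ``temperature.'' At temperature 2 a tile can be made to wait for two neighbors, and Winfree used this to simulate Turing machines. At temperature 1 one matching glue is always enough, so a part of the assembly can restrain another only by standing in its way.

Doty, Patitz and Summers \cite{DPS09,DPS11} showed that blocking is a weak resource in the plane. Suppose that a temperature 1 system is \emph{directed}, meaning that it always reaches the same terminal assembly. Suppose also that it is \emph{pumpable}, meaning roughly that long paths of tiles contain segments that can be repeated forever. Their theorem says that the positions occupied by any chosen set of tile types then form a finite union of sets $b+\N u+\N v$. Their proof shows that the assembly either is a periodic grid or is covered by the ``finite closures'' of finitely many periodic paths and ``combs.''

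The hypothesis of pumpability has since been removed in two ways. Meunier, Regnault and Woods \cite{MRW20} proved a pumping lemma for paths that start at the seed, and Meunier and Regnault \cite{MR21} combined it with a reworked classification of terminal assemblies. Durand-Lose, Hoogeboom and Jonoska \cite{DHJ19} find an ultimately periodic path by ``co-growing'' paths, distinguish grids from combs, and build an automaton that describes the assembly.

Our proof needs no grids, combs, finite closures or pumping lemma. Informally, call a region \emph{wild} if it contains a counterexample to the theorem. We walk into a wild region, always taking the leftmost turn that keeps a wild region ahead of us. This rule commutes with translation, so the walk becomes periodic unless it spirals around the seed. A periodic walk cuts the region ahead into translates of one block, and that block must be wild again. Three rounds would give three linearly independent vectors in $\Z^2$. Pumpability serves only to dispose of the spiral, and we also show how to do without it.

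Several ingredients have antecedents. Copying a path to another occurrence of the same tile type is the basic move in all the papers above. Giving priority to left or right turns is a tool of Meunier and Woods \cite{MW17}, also used in \cite{MRW20}. Our comparison of two such paths, and the outermost curve of Section~\ref{sec:all}, are in the spirit of the co-growth of \cite{DHJ19}. Our free tiles are close to the analysis of periodic terminal assemblies in \cite{MR21}. Comparing the parts of a graph that are cut off by finite sets goes back to Muller and Schupp \cite{MS85}. No result of these papers is assumed. The only outside tools are the Jordan curve theorem for polygons and K\H{o}nig's lemma.

Section~\ref{sec:model} recalls the model, and Section~\ref{sec:tools} introduces our tools. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:all}, which is not needed for that proof, removes pumpability.

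\section{The Abstract Tile Assembly Model}\label{sec:model}

We describe only temperature 1. A \emph{tile type} is a unit square with a glue, consisting of a color and a strength in $\N$, on each side. Adjacent tiles \emph{bind} if their abutting glues are equal and have positive strength. Given a finite set $T$ of tile types, an \emph{assembly} is a nonempty partial function $\beta:\Z^2\dashrightarrow T$ whose \emph{binding graph}, which joins the positions of tiles that bind, is connected. We write $\beta\sqsubseteq\gamma$ if $\gamma$ extends $\beta$, and $\beta+v$ for the translate of $\beta$ by $v$.

A \emph{tile assembly system} (TAS) $\calT=(T,\sigma,1)$ has a finite \emph{seed} assembly $\sigma$, of any size. It grows by repeatedly placing, at an empty position, a tile that binds to a tile already present. The assemblies so obtained, including limits, are \emph{producible}. An assembly is \emph{terminal} if no tile can be added, and $\calT$ is \emph{directed} if it has exactly one producible terminal assembly $\alpha$. A set $X$ then \emph{weakly self-assembles} in $\calT$ if $X=\alpha^{-1}(B)$ for some $B\subseteq T$.

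From now on $\calT$ is directed, $\alpha$ is its terminal assembly, and $G$ is the binding graph of $\alpha$. Every assembly that extends $\sigma$ is producible, and every producible assembly extends to a terminal one. Hence
\begin{equation}\label{eq:dir}
\sigma\sqsubseteq\beta\quad\Longrightarrow\quad\beta\sqsubseteq\alpha
\qquad\text{for every assembly }\beta.
\end{equation}

Paths never repeat a vertex. The words \emph{path}, \emph{connected}, \emph{component} and \emph{neighbor} refer to $G$, and we say \emph{lattice} when we mean the full square grid. A neighbor of a set is a vertex outside it that is joined to a vertex in it. Since $G$ is connected and has degree at most 4, deleting a finite set leaves finitely many components.

A set is \emph{semi-doubly periodic} if it has the form $b+\N u+\N v$ with $b,u,v\in\Z^2$. It is \emph{semilinear} if it is a finite union of sets $b+\N u_1+\dots+\N u_k$, where $k\ge0$ is arbitrary. The following fact is standard.

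\begin{observation}\label{obs:two}
Every semilinear subset of $\Z^2$ is a finite union of semi-doubly periodic sets.
\end{observation}

\begin{proof}
If $k\ge3$, take an integer relation $\sum a_iu_i=0$ with some $a_i>0$. In any point $b+\sum n_iu_i$, subtract $(a_i)$ from $(n_i)$ until $n_i<a_i$ for some $i$ with $a_i>0$. This writes the set as a finite union of sets with $k-1$ periods.
\end{proof}

\section{Pumpability, Free Tiles, and Wild Sets}\label{sec:tools}

A \emph{ray} is an infinite path $Q=(Q_0,Q_1,\dots)$. For finite $F\subseteq\Z^2$, let $C(Q,F)$ be the component of $G-F$ that contains a tail of $Q$, and write $C(Q,d)$ for $C(Q,\{d\})$. Rays $Q$ and $R$ are \emph{equivalent} if $C(Q,F)=C(R,F)$ for all finite $F$. The translate $Q+v$ is a \emph{twin} of $Q$ if $\alpha(q+v)=\alpha(q)$ for every $q$ on $Q$. A ray is \emph{periodic} if one of its proper tails is a twin of it. More generally, $Q$ is \emph{repeating} if it is equivalent to a twin $Q+v$ with $v\ne0$.

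Following \cite{DPS11}, a segment of a path is \emph{pumpable} if it is the first period of a periodic ray. The system $\calT$ is \emph{pumpable} if any two sufficiently distant positions of $\alpha$ are joined by a path with a pumpable segment. We use only this consequence:
\begin{equation}\label{eq:pump}
\text{if $\alpha$ is infinite, then $G$ contains a periodic ray.}
\end{equation}

\begin{definition}
A position $x\in\dom\alpha$ is \emph{free} if $\beta\sqsubseteq\alpha$ for every assembly $\beta$ with $\beta(x)=\alpha(x)$. A \emph{base} is a finite connected set that contains $\dom\sigma$ or a free position.
\end{definition}

Intuitively, a free tile could serve as the seed. The next observation follows by applying \eqref{eq:dir}, or the definition of a free position, to the union of $\beta$ with the tiles of $\alpha$ on $A$.

\begin{observation}[gluing]\label{obs:glue}
If an assembly $\beta$ meets a base $A$, and agrees with $\alpha$ wherever it meets $A$, then $\beta\sqsubseteq\alpha$.
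\end{observation}

\begin{lemma}\label{lem:free}
\begin{enumerate}
\item[(a)] If $x$ is free and $\alpha(y)=\alpha(x)$, then $\alpha+(x-y)=\alpha$. In particular, $y$ is free.
\item[(b)] Every vertex of a path between two free positions is free.
\item[(c)] If a ray $Q$ has only finitely many free positions and $F$ is finite, then $C(Q,d)$ misses $F$ for some vertex $d$ of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\alpha+(x-y)\sqsubseteq\alpha$. The left side is terminal and $G$ is connected, so equality holds.

For the other parts we use the following fact.
\begin{quote}
$(*)$ If $\beta(x)=\alpha(x)$ but $\beta\not\sqsubseteq\alpha$, then some $z\in\dom\beta\setminus\{x\}$ lies in every base containing $x$.
\end{quote}
To see this, follow the binding graph of $\beta$ from $x$ to a first position $z$ where $\beta$ differs from $\alpha$. If a base contained $x$ but not $z$, gluing this route to it would give $\beta(z)=\alpha(z)$.

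(b) A vertex $x$ splits the path into two bases that share only $x$. By $(*)$, $x$ is free.

(c) Suppose that there is no such $d$. We may enlarge $F$ to a base containing $Q_0$. Let $t$ be a type occurring infinitely often on $Q$. We reach a contradiction by showing that every position $x$ of type $t$ is free.

It suffices to consider a finite assembly $\beta$ with $\beta(x)=t$. Let $\gamma$ be the restriction of $\alpha$ to a base containing $x$. Choose $y$ on $Q$, of type $t$, so far away that $\beta+(y-x)$ and $\gamma+(y-x)$ both miss $F$. If one of these translates were not contained in $\alpha$, then $(*)$ would give a vertex $z\notin F\cup\{y\}$ lying on every path from $F$ to $y$. This $z$ would precede $y$ on $Q$, and $C(Q,z)$ would miss $F$. So both translates are contained in $\alpha$. Thus $\beta$ and $\gamma$ agree on their overlap, and $\beta\sqsubseteq\alpha$ by gluing.
\end{proof}

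\begin{definition}
A set $K\subseteq\dom\alpha$ is \emph{regular} if $K\cap\alpha^{-1}(t)$ is semilinear for every $t\in T$. It is a \emph{piece} if it has finitely many neighbors and finitely many free positions. It is \emph{wild} if it contains a piece that is not regular. A ray $Q$ is \emph{wild} if every $C(Q,F)$ is wild.
\end{definition}

Finite sets are not wild, and supersets of wild sets are wild. Intersections and differences of pieces are pieces. Consequently, if a wild set is a finite union of pieces, then one of those pieces is wild.

\begin{lemma}\label{lem:twin}
Let $Q$ be a ray with finitely many free positions, let $Q+v$ be a twin of it, and let $F$ be finite. Then $Q$ has a vertex $d$ such that $K=C(Q,d)$ misses $F$,
\[
K+v=C(Q+v,\,d+v),\qquad\text{and}\qquad \alpha(x+v)=\alpha(x)\ \text{ for all }x\in K.
\]
If $Q$ is wild, then so is $Q+v$.
\end{lemma}

\begin{proof}
Take a base $A$ containing $Q_0$ and $Q_0+v$. Put $E=A\cup(A-v)$, $H=C(Q,E)$ and $H'=C(Q+v,E+v)$. Translate the tiles on $Q\cup H$ by $v$. The result meets $A$ only on $Q+v$, where it agrees with $\alpha$, so it is contained in $\alpha$ by gluing. Hence $H+v\subseteq H'$, with the same tiles. By symmetry, $H+v=H'$.

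By Lemma~\ref{lem:free}(c), choose $d$ so that $K$ misses $F$ and all points within distance 1 of $E$. Then $K$ and its neighbors lie in $H$, while $K+v$ and its neighbors lie in $H'$. So $d+v$ is the only neighbor of the connected set $K+v$, which gives $K+v=C(Q+v,d+v)$.

Finally, if $K$ is wild, then so are $K+v$ and its superset $C(Q+v,F+v)$. Since $F$ was arbitrary, the last claim follows.
\end{proof}

\section{Main Result}\label{sec:main}

\begin{theorem}[Doty, Patitz and Summers]\label{thm:main}
If $X\subseteq\Z^2$ weakly self-assembles in a directed, pumpable TAS $\calT=(T,\sigma,1)$, then $X$ is a finite union of semi-doubly periodic sets.
\end{theorem}

The idea is to show that no piece is wild. We first see what a repeating wild ray gives us, and then we look for one.

\begin{lemma}\label{lem:copies}
If a piece $W$ contains a repeating wild ray, then there are a wild piece $M$ and a vector $v$ such that $M,\,M+v,\,M+2v,\dots$ are pairwise disjoint subsets of $W$.
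\end{lemma}

\begin{proof}
Let $Q$ be the ray, and let $Q+v$ be an equivalent twin with $v\neq0$. Let $A$ be a base containing the neighbors of $W$. Lemma~\ref{lem:twin} gives $d$ such that $K=C(Q,d)$ and $K+v=C(Q,d+v)$ carry the same tiles and both miss $A$. Both are therefore wild pieces contained in $W$. Take a shortest path from $A$ to $\{d,d+v\}$. Replacing $(K,d,v)$ by $(K+v,d+v,-v)$ if necessary, assume that it ends at $d$. It avoids $d+v$, so $d\notin K+v$, and hence $K+v\subseteq K$.

Translation by $v$ now maps $K\cup\{d\}$ into itself and preserves tiles. A neighbor of $K+(n+1)v$ lies in $(K\cup\{d\})+v$, so it is the translate of a neighbor of $K+nv$. By induction, $d+nv$ is the only neighbor of $K+nv$. Every path from $A$ to $K+nv$ thus contains $d+nv$, so no point lies in all of the nested sets $K+nv$. It follows that $K$ is the disjoint union of the sets $M+nv$, $n\in\N$, where $M$ is the piece $K\setminus(K+v)$.

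Suppose that $M$ is not wild. Then every piece contained in some $M+mv$ is regular, and so is every $K+nv=M+nv+\N v$. Let $S\subseteq K$ be a piece. For large $n$, the connected set $K+nv$ contains no neighbor of $S$, so it is contained in $S$ or disjoint from $S$. Thus $S$ is the union of the regular pieces $S\cap(M+mv)$, $m<n$, and possibly $K+nv$. So every such $S$ is regular, contradicting the wildness of $K$.
\end{proof}

Let $A$ be a base, and let $L_0L_1$ be an edge from $A$ into a component $C_1$ of $G-A$ that is a wild piece. We extend this edge to the \emph{left-hand ray} $L$ from $A$. Write $A_k=A\cup\{L_0,\dots,L_k\}$, and suppose that $L_k$ lies in a wild component $C_k$ of $G-A_{k-1}$. Each component of $C_k-L_k$ contains a neighbor of $L_k$, and at least one of these components is wild. Order the steps out of $L_k$ as left turn, straight ahead, right turn. Let $L_{k+1}$ be the first neighbor that lies in a wild component of $C_k-L_k$, and call that component $C_{k+1}$. By Lemma~\ref{lem:free}(c), each $C(L,F)$ contains $C_k$ for all large $k$. In particular, $L$ is wild.

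For $k\ge1$, a lattice step out of $L_k$ is \emph{leftward} if it precedes the step to $L_{k+1}$. A \emph{left component at $k$} is a component of $G-A_k$ entered from $L_k$ by a leftward edge of $G$. It is not wild, so it misses $C_{k+1}$. Hence left components miss $L$, and left components at different indices are disjoint.

A \emph{chord at $k$} is a lattice path from $L_k$ to $A_{k-1}$ that starts with a leftward step, has no inner vertex in $A_k$, and uses edges of $G$ except perhaps in its last step. Its inner vertices lie in a left component at $k$. Intuitively, a chord is an attempt to turn left that runs into earlier tiles. We call $L$ \emph{clear} if no chord ends in $A\setminus\{L_0\}$.

\begin{lemma}\label{lem:compare}
Let $L$ and $L'$ be clear left-hand rays from bases $A$ and $A'$. If $\alpha(L_0)=\alpha(L'_0)$ and $L_1-L_0=L'_1-L'_0$, then $L'$ is a twin of $L$.
\end{lemma}

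\begin{proof}
Let $Q$ be the translate of $L$ that starts at $L'_0$. By gluing, $\alpha$ carries the translated tiles of $L$ along $Q$ for as long as $Q$ does not return to $A'$. So it suffices to show that $Q=L'$.

Otherwise the two first separate by taking different steps at some index $k\ge1$. Exchanging $L$ and $L'$ if necessary, assume that the step of $Q$ is leftward for $L'$. If $Q$ never returns to $A'$, then it is a twin of $L$, and so is wild by Lemma~\ref{lem:twin}. But $C(Q,A'_k)$ is a left component of $L'$, which is not wild. If $Q$ does return to $A'$, then its part from index $k$ to the first return is a chord of $L'$ ending in $A'\setminus\{L'_0\}$. But $L'$ is clear.
\end{proof}

A \emph{fence} around a base $A$ is a path $z_0,\dots,z_n$ that is closed into a simple polygon by a lattice edge $z_nz_0$, such that the interior of the polygon contains $A$ and, apart from its endpoint, some path from $A$ to $z_0$.

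\begin{lemma}\label{lem:fence}
Every wild piece $W$ contains a wild ray $L$ for which one of the following holds.
\begin{enumerate}
\item[(i)] $L$ is periodic.
\item[(ii)] For some base $A$, every $C(L,F)$ contains a fence around $A$. Moreover, every ray is equivalent to $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be a base containing the neighbors of $W$. Some component of $G-A$ contained in $W$ is wild, and we take a left-hand ray $L$ into it. We will find the required ray among the tails $(L_i,L_{i+1},\dots)$, $i\ge1$. Such a tail lies in $W$ and is a left-hand ray from $A_i$. It is clear exactly when no chord at an index $k>i$ ends in $A_{i-1}$.

If infinitely many tails are clear, then two of them have the same first tile type and first direction. By Lemma~\ref{lem:compare} they are twins, so the earlier one is periodic.

Otherwise, let $i$ be so large that no tail from $i$ onward is clear. Only finitely many indices have a chord ending in $A_{i-1}$, because the next-to-last vertex of such a chord is lattice-adjacent to $A_{i-1}$ and determines the index. Let $k>i$ be the largest such index, and let $c$ be such a chord at $k$. Since the tail at $k$ is not clear, some chord $c'$ at an index $l>k$ ends in $A_{k-1}$. By the choice of $k$, it ends at a vertex $L_j$ with
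\[
i\le j<k<l.
\]
Let $Z$ be the simple polygon that follows $L$ from $L_j$ to $L_l$ and returns along $c'$. The part of $L$ after $L_l$ is unbounded and misses $Z$, so it lies outside $Z$. It leaves $Z$ on the right, because $c'$ starts leftward. Hence the interior lies on the left of $Z$. The chord $c$ leaves $Z$ on the left at $L_k$ and never meets $Z$ again, so it ends inside. The connected set $A_{j-1}$ contains this endpoint and misses $Z$, so all of it is inside. Thus $Z$ is a fence around $A$, with $z_0=L_j$. It lies in $C_i$, and hence in any given $C(L,F)$ once $i$ is large.

Finally, let $R$ be a ray and let $F$ be finite. Enlarge $F$ to a base that contains $A$ and meets $R$ in a nonempty initial segment. A fence around $A$ in $C(L,F)$ misses $F$, so it encloses $F$. The rest of $R$ must meet this fence, and so $C(R,F)=C(L,F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
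\emph{Step 1: every wild piece $W$ contains a repeating wild ray.} This is immediate in case (i) of Lemma~\ref{lem:fence}. In case (ii), \eqref{eq:pump} supplies a periodic ray. It is equivalent to $L$, so it is wild and has a tail in $W$.

\emph{Step 2: every piece is regular.} Otherwise there is a wild piece $M_0$. Apply Step~1 and Lemma~\ref{lem:copies} three times. For $r=1,2,3$ we obtain a wild piece $M_r$ and a vector $v_r$ such that the sets $M_r+nv_r$, $n\in\N$, are pairwise disjoint subsets of $M_{r-1}$. Fix $x\in M_3$. The point
\[
x+n_1v_1+n_2v_2+n_3v_3\qquad(n_1,n_2,n_3\in\N)
\]
lies in $M_1+n_1v_1$, so it determines $n_1$. In the same way it then determines $n_2$ and $n_3$. This is impossible, since any three vectors of $\Z^2$ satisfy a nontrivial integer relation.

\emph{Step 3: $\dom\alpha$ is regular.} If no position is free, then $\dom\alpha$ is a piece. Otherwise, let $U$ be the set of free positions, and let $\Lambda$ be the group of vectors $v$ with $\alpha+v=\alpha$. By Lemma~\ref{lem:free}(a), $U$ consists of finitely many cosets of $\Lambda$. By Lemma~\ref{lem:free}(b), each component of $G-U$ has exactly one neighbor, so it is a piece. These neighbors lie in $U$, so the components fall into finitely many orbits under $\Lambda$. Hence $\dom\alpha=S+\Lambda$ for a regular set $S$. Since $\Lambda=\N u+\N(-u)+\N w+\N(-w)$ for suitable $u$ and $w$, the set $\dom\alpha$ is regular.

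Thus $X=\alpha^{-1}(B)$ is semilinear, and Observation~\ref{obs:two} completes the proof.
\end{proof}

\section{An Extension to All Directed Systems}\label{sec:all}

Pumpability entered only in Step~1, in case (ii). We now treat that case directly, and so recover the unconditional theorem of \cite{DHJ19,MR21}. Intuitively, a walk that starts along the outside of an outermost fence cannot run into the tiles within it, and is therefore clear.

\begin{theorem}\label{thm:all}
If $X\subseteq\Z^2$ weakly self-assembles in a directed TAS $\calT=(T,\sigma,1)$, then $X$ is a finite union of semi-doubly periodic sets.
\end{theorem}

\begin{proof}
Let $W$, $L$ and $A$ be as in case (ii) of Lemma~\ref{lem:fence}. We must find a repeating wild ray in $W$. All rays are equivalent to $L$. So, by K\H{o}nig's lemma, each $C(L,F)$ contains all but finitely many vertices of $G$, and hence so does $W$. It follows that every component of $G-F$ is a piece, and is wild exactly when it is infinite.

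Define right-hand rays by exchanging left and right; Lemma~\ref{lem:compare} holds for them too. It suffices to find, for every base $F\supseteq A$, a clear left-hand or right-hand ray that starts outside $F$. Indeed, two of these rays will then have different starting points but the same hand, first tile type and first direction. They are equivalent twins, so a tail of either is a repeating wild ray in $W$.

A fence around $A$ in $C(L,F)$ is also a fence around $F$. By Lemma~\ref{lem:free}(c), it misses some $C(L,d)$. Among the finitely many fences around $F$ that miss $C(L,d)$, choose one, $Z=(z_0,\dots,z_n)$, that encloses the greatest area.

We claim that no path $P$ joins two distinct vertices of $Z$ and otherwise runs outside $Z$. Such a path would miss $C(L,d)$, since it cannot pass through $d$ twice. Together with one of the two arcs of $Z$ between its endpoints, it would form a polygon $Z'$ with a strictly larger interior. If $Z'$ contains the edge $z_nz_0$, it is a fence around $F$ starting at $z_0$. If not, it is a cycle of $G$, and it is a fence starting where some path from $F$ first meets it. Both cases contradict the choice of $Z$.

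Call the components of $G-Z$ that lie outside $Z$ \emph{outer}. By the claim, each has exactly one neighbor. Exactly one of them, $D$, is infinite; let $z_j$ be its neighbor. By symmetry, assume that the exterior lies on the left of $Z$. Let $A'$ be the base formed by $F$ and a path from $F$ to $z_0$ through the interior, so that $A'\setminus\{z_0\}$ lies inside $Z$. Let $R$ be the left-hand ray from $A'$ whose first edge is $z_0z_1$ if $j>0$, and is an edge from $z_0$ into $D$ if $j=0$.

By the claim, an edge of $G$ that leaves $Z$ on the left enters an outer component, and the only wild outer component is $D$. So $R$ follows $Z$ as far as $z_j$, then enters $D$ and stays there. Every chord of $R$ therefore starts with a step in the exterior of $Z$, and its inner vertices lie in an outer component. Such a chord cannot end inside $Z$. Hence $R$ is clear, and it starts at $z_0\notin F$.
\end{proof}

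\section{Conclusion}

We have shown that the limitation discovered by Doty, Patitz and Summers follows from one gluing rule and one extremal choice of path, with or without pumpability. The fact that polygons separate the plane is used only in Lemma~\ref{lem:fence} and Section~\ref{sec:all}. Some such use is unavoidable, because Cook, Fu and Schweller \cite{CFS11} simulate Turing machines deterministically at temperature 1 in three dimensions.

Our argument is by contradiction and, unlike \cite{MRW20}, gives no explicit bounds. It bypasses the pumpability conjecture of \cite{DPS11} and does not prove it. It also depends on directedness throughout, by way of \eqref{eq:dir}. It would be interesting to know whether a similar descent applies to undirected systems.

\end{document}
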